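\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IQbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fD}{\mathfrak D}
\newcommand{\N}{\mathrm N}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Dmin}{\Delta^0_{\rm min}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
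\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Bad reduction without subconvexity]{Bad reduction of CM curves of genus $2$ without subconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habegger and Pazuki proved that a genus $2$ curve with complex multiplication by the maximal order of a cyclic quartic field has stable bad reduction somewhere, with finitely many exceptions once the real quadratic subfield is fixed. We give a short, unconditional and effective proof of this theorem and of its quantitative form. Like the original, it compares two estimates for the Faltings height. It uses no subconvexity bound, no equidistribution theorem and no classification of degenerate fibres. The new point is that the Galois conjugates near the cusp can be counted with the P\'olya--Vinogradov inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

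All curves in this paper are smooth, projective and geometrically connected, and $\End(A)$ is the geometric endomorphism ring of an abelian variety $A$. A curve over $\IQbar$ has \emph{good reduction everywhere} if a model over a number field has potentially good reduction at each finite place.

Serre and Tate \cite{ST} showed that an abelian variety with complex multiplication (CM) acquires good reduction at all finite places over a suitable number field. A curve with CM jacobian need not do so. Habegger and Pazuki \cite[Theorem 1.1]{HP} proved that in certain families it almost never does.

\begin{thm}\label{thm:finite}
Fix a real quadratic field $F$. Consider the genus $2$ curves $C$ over $\IQbar$ for which $\End(\Jac(C))$ is the maximal order of a totally imaginary cyclic quartic field $K\supseteq F$. Those with good reduction everywhere fall into finitely many isomorphism classes.
\end{thm}

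They deduced this from a bound for the discriminant $\Delta_K$. For a genus $2$ curve $C_k$ over a number field $k$ we put
\[
d(C_k)=\frac1{[k:\IQ]}\log\N(\Dmin(C_k)),
\]
where $\Dmin(C_k)$ is the minimal discriminant, recalled in Section \ref{sec:hyper}. The next statement contains their Theorem 1.3.

\begin{thm}\label{thm:bound}
Let $F$ be a real quadratic field. There are effectively computable constants $c(F),c'(F)>0$ such that the following holds. Let $C_k$ be a genus $2$ curve over a number field $k$, and suppose that $\End(\Jac(C_k))$ is the maximal order of a totally imaginary cyclic quartic field $K\supseteq F$. Then
\begin{equation}\label{eq:main}
d(C_k)\ge\frac{\sqrt5-2}{2}\log\Delta_K-c'(F)(\log\Delta_K)^{1/2}\log\log\Delta_K,
\end{equation}
and hence $\log\Delta_K\le c(F)(1+d(C_k))$. After one suitable finite extension of $k$, the number $d(C_k)$ is unchanged by all further finite extensions.
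\end{thm}

Let us describe the earlier proofs. In \cite{HP} the Faltings height of $\Jac(C)$ is bounded from below by means of the formula of Colmez \cite{Colmez} and Obus \cite{Obus}. It is also written as a sum of local terms, using results of Igusa, Liu and Saito. The archimedean terms are large when a conjugate of $\Jac(C)$ is close to a product of elliptic curves, and when it is close to the cusp. The first case is treated with a height bound of Pila and Tsimerman and with Zhang's equidistribution theorem on Hilbert modular surfaces. The second is treated with the subconvexity theorem of Michel and Venkatesh \cite{MiVe}.

Frey, Le Fourn and Lorenzo Garc\'ia \cite{FLL} simplified the first case. They found a Liouville inequality for the off-diagonal period which is sharp enough to make equidistribution unnecessary. They keep the local decomposition of \cite{HP}, and they still need subconvexity at the cusp. Since they aim at explicit constants, they obtain it from the Generalised Riemann Hypothesis.

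We follow the strategy of \cite{HP} and use the idea of \cite{FLL}. Our main contribution is to remove subconvexity. The problem at the cusp is to bound the number of ideals of small norm in a coset of a subgroup of the class group, where the index of the subgroup is unbounded. Let $f$ be the conductor of $K$. As $K/\IQ$ is cyclic, membership in the coset amounts, up to bounded index, to a congruence modulo $f$ on the norm. As $F$ is fixed, the norms that matter have size close to $\Delta_K^{1/2}\asymp f$. This is far beyond $f^{1/2}$, where the P\'olya--Vinogradov inequality starts to give cancellation. So it is easy to count the integers that satisfy the congruence. To pass from integers to ideals we split off the largest prime factors, by a variant of the method of Erd\H{o}s \cite{Erdos}, Wolke \cite{Wolke} and Shiu \cite{Shiu}. We can afford to lose a logarithm, so the sieve that usually accompanies this method is not needed.

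Our second simplification is at the finite places. Only an inequality is required there, and it follows from the N\'eron mapping property.

The deepest remaining input is the Colmez--Obus formula, which both earlier proofs use too. Otherwise we rely on classical results: class field theory, the theory of complex multiplication, Thomae's formula, estimates for theta constants, and textbook facts on Dirichlet characters. No statement of \cite{HP} or \cite{FLL} is assumed; what we borrow is proved again and attributed where it occurs. Two other works are related in method. Bilu, Habegger and K\"uhne \cite{BHK} replaced equidistribution by counting in their work on singular units, and Khayutin \cite{Khayutin} applied sieve bounds for multiplicative functions to orbits of CM points.

Section \ref{sec:notation} fixes notation. Section \ref{sec:av} treats CM period matrices and their Galois orbits. The two estimates for the Faltings height are in Section \ref{sec:height}, and the count of ideals is in Section \ref{sec:arch}. The theorems are proved in Section \ref{sec:proofs}.

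\section{Notation}\label{sec:notation}

Number fields are subfields of $\IC$. The real quadratic field $F$ is fixed. Constants implicit in $\ll$, $\gg$ and $O(\cdot)$ are effectively computable. They depend only on $F$, and on the arbitrary number $\epsilon>0$ where it appears.

Throughout, $K\supseteq F$ is a totally imaginary cyclic quartic field with different $\fD$ and class group $\Cl_K$. We fix a generator $\sigma$ of $\Gal(K/\IQ)$, so $\sigma^2$ is complex conjugation. Ideals are non-zero and integral unless called fractional. We write $\N\fb$ for the norm of $\fb$, and $\N([\fb])$ for the least norm of an ideal in the class $[\fb]$.

The field $K$ corresponds to a primitive Dirichlet character $\chi$ of order $4$ and conductor $f\ge5$, and
\[
\zeta_K(s)=\zeta_F(s)L(s,\chi)L(s,\overline\chi),\qquad \Delta_K=f^2\Delta_F .
\]
We abbreviate
\[
\ell=\log f,\qquad \kappa=(\log\log f)^2,\qquad M=\zeta_K(1+1/\ell)\ge1 .
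\]
Let $\omega(f)$ be the number of primes dividing $f$. We use the standard bounds $\prod_{p\mid f}(1-1/p)^{-2}\ll\kappa$ and $a^{\omega(f)}\ll f^\epsilon$ for fixed $a$. By the divisor bound, $\cO_K$ has $O(x^{1+\epsilon})$ ideals of norm at most $x$.

Every principally polarised complex abelian surface is isomorphic to $\IC^2/(\IZ^2+Z\IZ^2)$ for some $Z$ in Siegel's fundamental domain $\cF_2$. The polarisation is given by the hermitian form $\langle u,v\rangle={}^tuY^{-1}\overline v$, where
\[
Z=\begin{pmatrix}z_1&z_{12}\\ z_{12}&z_2\end{pmatrix},\qquad
Y=\im Z=\begin{pmatrix}y_1&y_{12}\\ y_{12}&y_2\end{pmatrix}.
\]
We call $Z$ a reduced period matrix. The entries of $\re Z$ lie in $[-1/2,1/2]$, and
\begin{equation}\label{eq:reduced}
0\le 2y_{12}\le y_1\le y_2,\qquad y_1\ge\tfrac{\sqrt3}2,\qquad \det Y\ge\tfrac34y_1y_2 .
\end{equation}

\section{Abelian varieties}\label{sec:av}

\subsection{Abelian surfaces with complex multiplication}

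Let $A$ be a principally polarised complex abelian surface with $\End(A)=\cO_K$. It has the following classical description, see \cite{Shimura} or \cite[Section 4]{Streng}. There are a CM-type $\Phi=(\varphi_1,\varphi_2)$, a fractional ideal $\fa$ and an element $t\in K$ with
\begin{equation}\label{eq:triple}
t\fa\overline\fa=\fD^{-1},\qquad \varphi_1(t),\varphi_2(t)\in i\mathbb R_{>0},
\end{equation}
such that $A\cong\IC^2/\Phi(\fa)$, polarised by $\langle u,v\rangle=2\sum_j|\varphi_j(t)|u_j\overline{v_j}$. We write $\|u\|^2=\langle u,u\rangle$.

Part (i) of the next lemma goes back to \cite[Lemma 3.6]{HP} and part (ii) to \cite[Section 3.2]{FLL}.

\begin{lem}\label{lem:periods}
A reduced period matrix $Z$ of $A$ satisfies
\[
\text{\rm(i)}\quad y_2\ll\Bigl(\frac{f}{\N([\fa^{-1}])}\Bigr)^{1/2},\qquad\qquad
\text{\rm(ii)}\quad |z_{12}|\gg\frac1f .
\]
\end{lem}

\begin{proof}
To two periods $u=\Phi(a)$ and $v=\Phi(b)$, with $a,b\in\fa$, we attach $\xi=ta\overline b\in\fD^{-1}$. Every conjugate of $\xi$ has modulus at most $\|u\|\|v\|/2$, and
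\[
\langle u,v\rangle=-2i\beta,\qquad\text{where }\beta=\varphi_1(\xi)+\varphi_2(\xi).
\]
We identify $\Phi(\fa)$ isometrically with $\IZ^2+Z\IZ^2$. By \eqref{eq:reduced} the standard basis vectors of $\IZ^2$ satisfy $\|e_j\|^2\ll1/y_j\ll1$.

For (i) take $u=v=e_2$. The ideal $\fb=a\fa^{-1}$ lies in $[\fa^{-1}]$, and $\xi\cO_K=\fb\overline\fb\fD^{-1}$. Taking norms gives $(\N\fb)^2/\Delta_K\le\|e_2\|^8\ll y_2^{-4}$, which implies (i).

For (ii) note that $\beta\in\fD^{-1}$, since $K/\IQ$ is Galois. If $\beta\ne0$, then $|\beta|^2|\sigma(\beta)|^2\ge\Delta_K^{-1}$, while $|\sigma(\beta)|\le\|u\|\|v\|$. Therefore
\[
|\langle u,v\rangle|\,\|u\|\,\|v\|\gg1/f\qquad\text{whenever }\langle u,v\rangle\ne0 .
\]
So it suffices to find periods with $0<|\langle u,v\rangle|\ll|z_{12}|$ and $\|u\|\|v\|\ll1$. If $y_{12}\ne0$, take $u=e_1$ and $v=e_2$, for which $\langle u,v\rangle=-y_{12}/\det Y$. If $y_{12}=0$, take $u=Ze_1$ and $v=e_2$. Then $\|u\|^2=|z_1|^2/y_1+|z_{12}|^2/y_2\ll y_1\le y_2$ and $\langle u,v\rangle=z_{12}/y_2$. Here $z_{12}\neq0$, because $\End(A)$ is a domain and so $A$ is not a product.
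\end{proof}

\subsection{The Galois orbit}

Consider the subgroup
\[
H=\Cl_K^{1+\sigma}\,\Cl_K^{1-\sigma}\subseteq\Cl_K,\qquad\text{and put }m=[\Cl_K:H].
\]
For brevity we call a coset of $H$ a \emph{genus}, and we say that an ideal lies in a genus if its class does.

\begin{lem}\label{lem:orbit}
Let $k$ be a finite Galois extension of $\IQ$ containing the Hilbert class field of $K$. Let $A$ be a principally polarised abelian surface over $k$ with $\End(A)=\cO_K$, all endomorphisms being defined over $k$. For $\tau:k\to\IC$ let $y_{2,\tau}$ be the entry $y_2$ for a reduced period matrix of $A_\tau=A\otimes_\tau\IC$. Then
\[
\frac1{[k:\IQ]}\sum_\tau y_{2,\tau}\ll\max_{G}\frac1{\#H}\sum_{[\fb]\in G}\Bigl(\frac f{\N([\fb])}\Bigr)^{1/2},
\]
where $G$ runs over the genera.
\end{lem}

\begin{proof}
Write $A_\tau\cong\IC^2/\Phi_\tau(\fa_\tau)$. The type $\Phi_\tau$ equals $\{\sigma^n,\sigma^{n+1}\}$ for some $n$. Its reflex field is $K$ and its reflex type is $\{\sigma^{-n},\sigma^{-n-1}\}$. Let $\gamma\in\Gal(k/K)$ act on the Hilbert class field as the Artin symbol of $[\fc]$. The main theorem of complex multiplication \cite[Theorem 18.6]{Shimura} gives
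\[
[\fa_{\gamma\tau}^{-1}]=[\fa_\tau^{-1}]\,[\fc]^{\sigma^{-n-1}(1+\sigma)} .
\]
So as $\gamma$ varies, these classes cover a coset of $H_0=\Cl_K^{1+\sigma}$, each element equally often.

Now $1-\sigma=(1+\sigma^2)-\sigma(1+\sigma)$, and $\Cl_K^{1+\sigma^2}$ lies in the image of $\Cl_F$. Hence $[H:H_0]\le\#\Cl_F$. The mean of a non-negative function on a coset of $H_0$ is therefore at most $\#\Cl_F$ times its mean on the genus containing that coset. We conclude by Lemma \ref{lem:periods}(i).
\end{proof}

The first part of the following lemma is classical genus theory.

\begin{lem}\label{lem:genus}
\begin{enumerate}
\item[(i)] We have $m\ll f^\epsilon$. There is a subgroup $S$ of index $4m$ in $(\IZ/f\IZ)^\times$ such that the norms of the ideals prime to $f$ in any one genus lie in a single coset of $S$.
\item[(ii)] We have $\#H\gg fM/(m\ell)$. In particular, $\#H\gg f^{1-\epsilon}$.
\end{enumerate}
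\end{lem}

\begin{proof}
(i) Let $K'/K$ be the unramified abelian extension with group $\Cl_K/H$. As $\sigma$ preserves $H$ and acts trivially on $\Cl_K/H$, the extension $K'/\IQ$ is Galois and $\Gal(K'/K)$ is central in its group. The quotient is cyclic, so $K'/\IQ$ is abelian, of degree $4m$.

Choose a multiple $n$ of $f$ with $K'\subseteq\IQ(\zeta_n)$ and write $(\IZ/n\IZ)^\times=\prod_p(\IZ/p^{e_p}\IZ)^\times$. The factor at $p$ maps onto the inertia group of $p$ in $\Gal(K'/\IQ)$. This group injects into $\Gal(K/\IQ)$, because $K'/K$ is unramified. The kernel of reduction modulo $f$ is a product of subgroups of these factors. Each of them acts trivially on $K$, hence on $K'$. So $K'\subseteq\IQ(\zeta_f)$, and $\Gal(K'/\IQ)$ is generated by $\omega(f)$ inertia groups of order at most $4$. Thus $m\le4^{\omega(f)}\ll f^\epsilon$.

Let $S$ be the kernel of $(\IZ/f\IZ)^\times\to\Gal(K'/\IQ)$. For $\fb$ prime to $f$, the Artin symbol of $\N\fb$ for $K'/\IQ$ equals that of $\fb$ for $K'/K$. The latter depends only on the genus of $\fb$.

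(ii) The regulator of $K$ is at most twice that of $F$ \cite[Proposition 4.16]{Washington}. So the class number formula gives $\#\Cl_K\gg f|L(1,\chi)|^2$. Since $\chi$ is not real, it has no exceptional zero, and $(L'/L)(s,\chi)\ll\ell$ for $1\le s\le2$ by \cite[Theorems 11.3 and 11.4]{MV}. Integrating over $[1,1+1/\ell]$ we find
\[
|L(1,\chi)|^2\gg|L(1+1/\ell,\chi)|^2=\frac{M}{\zeta_F(1+1/\ell)}\gg\frac M\ell.\qedhere
\]
\end{proof}

\section{Faltings height}\label{sec:height}

Let $A$ be an abelian surface over a number field $k$ with good reduction at all finite places, and let $\mathcal A$ be its N\'eron model. The invariant $2$-forms on $\mathcal A$ form an invertible $\cO_k$-module $\omega_A$. For $\tau:k\to\IC$ we metrise it by $\|\alpha\|_\tau^2=(2\pi)^{-2}\int_{A_\tau(\IC)}|\alpha\wedge\overline\alpha|$. The stable Faltings height $h(A)$ is characterised by
\begin{equation}\label{eq:defheight}
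n[k:\IQ]\,h(A)=\sum_{\nu\nmid\infty}\ord_\nu(\eta)\log\N\nu-\sum_{\tau:k\to\IC}\log\|\eta\|_\tau
\end{equation}
for any $n\ge1$ and any non-zero $\eta\in\omega_A^{\otimes n}\otimes k$. Here $\ord_\nu$ is taken with respect to the lattice $\omega_A^{\otimes n}$.

\subsection{Colmez's formula}

Colmez \cite{Colmez} expressed the height of an abelian variety with CM by the maximal order of an abelian field through $L$-functions, up to a multiple of $\log2$ which Obus \cite{Obus} showed to vanish. The formula depends on the class function $g\mapsto\#(\Phi\cap g\Phi)$. For every CM-type of our field $K$ this function is $1+(\chi+\overline\chi)/2$, and their theorem reads as follows.

\begin{thm}[Colmez, Obus]\label{thm:colmez}
There is an absolute constant $c_0$ such that, if $\End(A)=\cO_K$, then
\[
h(A)=-\re\frac{L'}{L}(0,\chi)-\frac12\log f+c_0 .
\]
\end{thm}

The next bound is deduced in \cite{HP} from a theorem of Badzyan \cite{Badzyan}. We prove it directly, with a positivity argument due to Stechkin \cite{Stechkin}.

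\begin{prop}\label{prop:lower}
If $\End(A)=\cO_K$, then $10h(A)\ge\sqrt5\,\ell-O(1)$.
\end{prop}

\begin{proof}
The function $\Lambda(s)=s(s-1)\Delta_K^{s/2}(2\pi)^{-2s}\Gamma(s)^2\zeta_K(s)$ is entire of order $1$ and satisfies $\Lambda(s)=\Lambda(1-s)$. It is the product of $f^sL(s,\chi)L(s,\overline\chi)$ and a function that depends only on $F$. Theorem \ref{thm:colmez} gives
\[
2h(A)=-\frac{\Lambda'}{\Lambda}(0)+O(1)=\frac{\Lambda'}{\Lambda}(1)+O(1).
\]
By the Hadamard product and the functional equation,
\[
\frac{\Lambda'}{\Lambda}(s)=\frac12\sum_\rho\Bigl(\frac1{s-\rho}+\frac1{s-1+\rho}\Bigr)=\frac{2s-1}2\sum_\rho\frac1{\rho(1-\rho)+s(s-1)},
\]
where $\rho$ runs over the zeros of $\Lambda$. Put $w=\rho(1-\rho)$. From $0<\re\rho<1$ we get $(\im w)^2\le(\im\rho)^2\le\re w$. Hence $\re(w^2+w)\ge0$, which means that $\re\frac1w\ge\re\frac1{w+1}$. The number $s_0=(1+\sqrt5)/2>1$ has $s_0(s_0-1)=1$ and $2s_0-1=\sqrt5$. So
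\[
\frac{\Lambda'}{\Lambda}(1)\ge\frac1{\sqrt5}\frac{\Lambda'}{\Lambda}(s_0)=\frac{\ell}{\sqrt5}+O(1).\qedhere
\]
\end{proof}

\subsection{Hyperelliptic jacobians in genus $2$}\label{sec:hyper}

A genus $2$ curve $C$ over a field of characteristic $0$ has a Weierstrass equation
\[
\cE:\ y^2+Q(x)y=P(x),\qquad\deg P\le6,\quad\deg Q\le3,
\]
with discriminant $\Delta_\cE=2^{-12}\operatorname{disc}_6(4P+Q^2)\neq0$. Suppose $C$ is defined over a number field $k$. The \emph{minimal discriminant} $\Dmin(C)$ is the ideal whose order at a finite place $\nu$ is the least value of $\ord_\nu\Delta_\cE$ among the equations for $C$ over $k_\nu$ with integral coefficients. This order is zero if $C$ has good reduction at $\nu$, see \cite{Liu96}. An integral equation stays integral over a larger field, so $d(C)$ does not increase when $k$ is extended.

The forms $\omega_1=dx/(2y+Q)$ and $\omega_2=x\omega_1$ are a basis of $H^0(C,\Omega^1)$, which we identify with the space of invariant $1$-forms on $\Jac(C)$. The element
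\[
\eta=\Delta_\cE\,(\omega_1\wedge\omega_2)^{\otimes10}
\]
does not depend on $\cE$ \cite[Section 1.3]{Liu94}. Let $\chi_{10}$ be the product of the squares of the ten even theta constants. Thomae's formula, in the form given by Lockhart \cite[Proposition 3.3]{Lockhart}, says that
\begin{equation}\label{eq:thomae}
\|\eta\|_\tau=c_1|\chi_{10}(Z_\tau)|\det(\im Z_\tau)^5 ,
\end{equation}
where $Z_\tau$ is any period matrix of $\Jac(C)_\tau$ and $c_1>0$ is an absolute constant.

Exact formulas for $h(\Jac(C))$ based on $\eta$ appear in \cite{Ueno} and \cite{HP}, and a related upper bound appears in \cite{Pazuki}. The following inequality is enough for us.

\begin{prop}\label{prop:upper}
Let $C$ be a genus $2$ curve over a number field $k$ whose jacobian $A$ has good reduction at all finite places. Then
\[
10h(A)\le d(C)-\frac1{[k:\IQ]}\sum_{\tau:k\to\IC}\log\bigl(|\chi_{10}(Z_\tau)|\det(\im Z_\tau)^5\bigr)+O(1).
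\]
\end{prop}

\begin{proof}
Let $\nu$ be a finite place and $\cE$ an integral equation over $k_\nu$. We claim that
\begin{equation}\label{eq:claim}
\ord_\nu(\omega_1\wedge\omega_2)\le8\ord_\nu(2).
\end{equation}
This gives $\ord_\nu(\eta)\le\ord_\nu\Dmin(C)+80\ord_\nu(2)$, and the proposition then follows from \eqref{eq:defheight} and \eqref{eq:thomae}.

As $\mathcal A$ is an abelian scheme, we may check \eqref{eq:claim} over a finite extension of $k_\nu$, with ring of integers $R$. Put $D=4P+Q^2$. If the extension is large enough, there are $x_0,c\in R$ such that $D(x_0)=c^2$ divides every coefficient of $D$. Then $D(x_0+4T)=c^2(1+4g(T))$ with $g\in TR[T]$. The scheme
\[
U=\operatorname{Spec}R[T,u,(1+2u)^{-1}]/(u^2+u-g(T))
\]
is \'etale over $\operatorname{Spec}R[T]$ and has the section $T=u=0$. The substitution $x=x_0+4T$, $2y+Q=c(1+2u)$ identifies its generic fibre with an open subset of $C$. By the N\'eron mapping property, the Abel--Jacobi map based at this section extends to $U\to\mathcal A_R$. So an invariant form $(a+bx)\omega_1$ on $\mathcal A_R$ pulls back to a regular form on $U$, namely
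\[
\frac{4(a+bx_0)+16bT}{c(1+2u)}\,dT .
\]
As $dT$ generates $\Omega^1_{U/R}$, the numerator is regular on $U$. The special fibre of $U$ dominates the affine line, so the coefficients of the numerator lie in $R$. Hence $16a,16b\in R$. For a basis $\alpha_1,\alpha_2$ of the invariant $1$-forms on $\mathcal A_R$ we obtain $2^8\alpha_1\wedge\alpha_2\in R\,\omega_1\wedge\omega_2$, which is \eqref{eq:claim}.
\end{proof}

\section{Archimedean estimates}\label{sec:arch}

\subsection{The Siegel modular form of weight $10$}

On $\cF_2$ each even theta constant is comparable to the leading terms of its series. This estimate goes back to Klingen \cite[Section 9]{Klingen}; explicit versions are in \cite[Section 7]{Streng} and \cite[Propositions 4.19, 4.20 and 4.22]{Pazuki}. We need it in the following weak form. For $Z\in\cF_2$, the theta constant with characteristic $(\frac12,\frac12,\frac12,\frac12)$ has modulus $\gg|1-e^{\pi iz_{12}}|e^{-\pi y_2/2}$, and the nine other even ones have modulus $\gg e^{-\pi y_2/2}$.

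On the half-strip $|\re z|\le1/2$, $\im z\ge0$ we have $|1-e^{\pi iz}|\gg\min\{1,|z|\}$. Moreover $\det Y\gg1$ by \eqref{eq:reduced}. So if $Z\in\cF_2$ and $z_{12}\ne0$, then
\begin{equation}\label{eq:chi10}
-\log\bigl(|\chi_{10}(Z)|(\det Y)^5\bigr)\le2\log\max\{1,|z_{12}|^{-1}\}+10\pi y_2+O(1).
\end{equation}

\subsection{Ideals of small norm in a genus}

It remains to bound the mean in Lemma \ref{lem:orbit}. The number $m$ of genera can exceed any fixed power of $\ell$, so we have to save the factor $m$ when counting the ideals in one genus. We first count their norms, without multiplicity.

\begin{lem}\label{lem:norms}
Let $G$ be a genus and $f^{2/3}\le x\le f$. The number of integers up to $x$ that are the norm of an ideal in $G$ is $O(\kappa x/m)$.
\end{lem}

\begin{proof}
The P\'olya--Vinogradov inequality \cite[Theorem 9.18]{MV} states that a non-principal character modulo $f$ sums to $O(f^{1/2}\ell)$ over any interval. We apply it to the characters that are trivial on the group $S$ of Lemma \ref{lem:genus}(i). By orthogonality, for any $x'>0$ a coset of $S$ contains at most $x'/(4m)+O(f^{1/2}\ell)$ positive integers up to $x'$.

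Write an ideal in $G$ of norm at most $x$ as $\fr\fb$, where $\fb$ is prime to $f$ and all prime factors of $\fr$ divide $f$. Once $\fr$ is given, the genus of $\fb$ is known. So there are $O(x/(m\N\fr)+f^{1/2}\ell)$ possibilities for $\N\fb$.

A prime $p\mid f$ ramifies in $K$, so at most two prime ideals lie above it. Hence $\sum_\fr1/\N\fr\le\prod_{p\mid f}(1-1/p)^{-2}\ll\kappa$. The number of $\fr$ of norm at most $f$ is at most $f^\epsilon\prod_{p\mid f}(1-p^{-\epsilon})^{-2}\ll f^{2\epsilon}$. Summing over $\fr$ gives $O(\kappa x/m+f^{1/2+3\epsilon})$. For small $\epsilon$ the second term can be dropped, because $x/m\gg f^{2/3-\epsilon}$.
\end{proof}

\begin{lem}\label{lem:ideals}
Let $G$ be a genus and $f^{5/6}\le X\le f$. The number of ideals in $G$ of norm at most $X$ is $O(\kappa MX/m)$.
\end{lem}

\begin{proof}
Since $\kappa MX/m\gg f^{5/6-\epsilon}$, we may discard any set of $O(f^{3/4})$ ideals. We begin by discarding those of norm at most $f^{2/3}$. Factor a remaining ideal as $\fb=\fp_1\fp_2\cdots\fp_r$ with $\N\fp_1\ge\N\fp_2\ge\cdots$. Let $j$ be least with $\N(\fp_1\cdots\fp_j)>f^{2/3}$, and set
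\[
\fc=\fp_1\cdots\fp_j,\qquad\fm=\fp_{j+1}\cdots\fp_r,\qquad z=f^{1/j}.
\]
As $(\N\fp_j)^j\le\N\fc\le f$, we have $\N\fp_j\le z$. So every prime factor of $\fm$ has norm at most $z$, and
\[
f^{2/3}<\N\fc\le x,\qquad\text{where }x=\min\{X/\N\fm,\ f^{2/3}z\}\le f .
\]
Among the ideals with $z<e^{24}$ there are $O(f^{2/3+\epsilon})$ choices for $\fc$ and $O(f^\epsilon)$ choices for $\fm$, since the prime factors of $\fm$ come from a set of bounded size. We discard these ideals as well. Then $\delta=12/\log z$ lies in $(0,1/2]$.

Fix $j$ and $\fm$. This fixes $x$ and the genus of $\fc$, so Lemma \ref{lem:norms} leaves $O(\kappa x/m)$ values for $\N\fc$. As $K/\IQ$ is Galois, $\N\fc$ determines the rational primes below $\fp_1,\dots,\fp_j$, with multiplicity. Each value therefore comes from at most $4^j$ ideals $\fc$. Using $X\ge f^{5/6}$ we bound
\[
x\le(X/\N\fm)^{1-\delta}(f^{2/3}z)^\delta\le\frac{X}{(\N\fm)^{1-\delta}}\,(zf^{-1/6})^\delta=\frac{X}{(\N\fm)^{1-\delta}}\,e^{12-2j}.
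\]
On summing over $\fm$ we see that the number of $\fb$ with a given $j$ is
\begin{equation}\label{eq:givenj}
\ll\frac{\kappa X}m\Bigl(\frac4{e^2}\Bigr)^jE(1-\delta),\qquad\text{where }E(s)=\prod_{\N\fp\le z}\bigl(1-(\N\fp)^{-s}\bigr)^{-1}.
\end{equation}

If $s\ge1-\delta$ and $\N\fp\le z$, then $(\N\fp)^s\ge\max\{\sqrt2,e^{-12}\N\fp\}$. For such $s$ we obtain
\[
-\frac{E'}E(s)=\sum_{\N\fp\le z}\frac{\log\N\fp}{(\N\fp)^s-1}\ll\sum_{p\le z}\frac{\log p}p\ll\log z .
\]
The interval $[1-\delta,1+1/\ell]$ has length at most $13/\log z$. Integrating over it gives $E(1-\delta)\ll E(1+1/\ell)\le M$, uniformly in $j$. Since $4<e^2$, the lemma follows by summing \eqref{eq:givenj} over $j$.
\end{proof}

The factor $M/m$ now cancels against the same factor in the lower bound for $\#H$.

\begin{prop}\label{prop:cusp}
Every genus $G$ satisfies
\[
\frac1{\#H}\sum_{[\fb]\in G}\Bigl(\frac f{\N([\fb])}\Bigr)^{1/2}\ll(\kappa\ell)^{1/2}.
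\]
\end{prop}

\begin{proof}
The left side equals $\int_0^\infty\mu(T)\,dT$, where $\mu(T)\le1$ is the proportion of classes in $G$ that contain an ideal of norm at most $f/T^2$. For $1\le T\le f^{1/12}$, Lemmas \ref{lem:ideals} and \ref{lem:genus}(ii) give $\mu(T)\ll\kappa\ell/T^2$. For larger $T$ we ignore the genus. There are $O(f^{1+\epsilon}/T^2)$ ideals of norm at most $f/T^2$ and $\#H\gg f^{1-\epsilon}$, so $\mu(T)\ll f^{2\epsilon}/T^2$. With $\epsilon=1/24$ we conclude that
\[
\int_0^\infty\mu(T)\,dT\ll1+\int_1^\infty\min\Bigl\{1,\frac{\kappa\ell}{T^2}\Bigr\}dT+\int_{f^{1/12}}^\infty\frac{f^{1/12}}{T^2}\,dT\ll(\kappa\ell)^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $A=\Jac(C_k)$. As $d(C_k)$ does not increase under field extension, it suffices to prove \eqref{eq:main} for large $k$. So we may assume that Lemma \ref{lem:orbit} applies and, by \cite{ST}, that $A$ has good reduction at all finite places.

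We apply Proposition \ref{prop:upper} with reduced period matrices. By \eqref{eq:chi10} and Lemma \ref{lem:periods}(ii),
\[
10h(A)\le d(C_k)+2\ell+\frac{10\pi}{[k:\IQ]}\sum_\tau y_{2,\tau}+O(1).
\]
The mean of the $y_{2,\tau}$ is $O((\kappa\ell)^{1/2})$ by Lemma \ref{lem:orbit} and Proposition \ref{prop:cusp}. A comparison with Proposition \ref{prop:lower} yields
\[
d(C_k)\ge(\sqrt5-2)\,\ell-O(\ell^{1/2}\log\ell).
\]
This is \eqref{eq:main}, because $\log\Delta_K=2\ell+\log\Delta_F$. The bound for $\log\Delta_K$ follows since $\sqrt5>2$.

The last assertion is a local fact that does not involve CM. Let $\nu$ divide $\Dmin(C_k)$ and let $\cE_0$ be an integral equation over $k_\nu$. Consider the integral equations $\cE$ over $\overline{k_\nu}$ that satisfy $|\Delta_\cE|_\nu\ge|\Delta_{\cE_0}|_\nu$ and define a curve isomorphic to $C_k\otimes\overline{k_\nu}$. The second condition is Zariski closed where $\Delta_\cE\neq0$, as it describes a fibre of the map to the coarse moduli space. So these equations are the points of a non-empty affinoid. By the maximum modulus principle \cite[Section 6.2.1]{BGR}, one of them maximises $|\Delta_\cE|_\nu$. It is an equation for $C_k$ over some finite Galois extension of $k_\nu$, and it stays minimal over every larger field. Choose a finite extension $k'/k$ whose completions above each of the finitely many $\nu$ contain the corresponding local field. Then $d(C_{k'})$ is unchanged by further finite extensions.
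\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
If $C$ has good reduction everywhere, then $d(C_k)=0$ for a model over a large enough number field $k$. Theorem \ref{thm:bound} bounds $\Delta_K$, which leaves finitely many fields $K$. For each of them there are finitely many types $\Phi$ and classes $[\fa]$. Given a representative $\fa$, condition \eqref{eq:triple} determines $t$ up to a unit of $\cO_F$. Multiplying $t$ by the square of such a unit does not change the isomorphism class of the polarised surface. So there are finitely many possibilities for the principally polarised surface $\Jac(C)$, and by Torelli's theorem for $C$.
\end{proof}

\end{document}
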